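# Discrete harmonic functions in arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a lattice random walk with zero drift and bounded steps, killed on leaving an open set $D\subset\mathbb R^d$. Its harmonic functions are well understood in the quadrant, in the three-quarter plane and in sufficiently regular cones. Here $D$ is arbitrary. We prove that there is a constant $M$, depending only on the walk, such that the Green function of the walk lies between the Brownian Green functions of $D$ shrunk by $M$ and of $D$ enlarged by $M$. The bounds hold up to a factor $1+O(1/r)$, where $r$ is the distance of the poles to each other and to the boundary. We deduce a comparison of hitting probabilities for arbitrary sets, an existence criterion for positive discrete harmonic functions, and their asymptotics with optimal error above any Lipschitz graph.

## 1 Introduction

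The function $i$ in the half-plane and the function $ij$ in the quadrant are harmonic both for Brownian motion and for the simple random walk. This coincidence ends in the three-quarter plane. Trotignon [18] computed the positive discrete harmonic function there, and its values at $(2,2)$ and $(1,1)$ have ratio $44/27$, while the continuous ratio is $2^{2/3}$. The two functions still have the same growth.

In a strip of width $n$ even the growth differs. The continuous function is $e^{\pi i/n}\sin(\pi j/n)$, and the discrete one is $e^{\alpha i}\sin(\pi j/n)$, where $\cosh\alpha+\cos(\pi/n)=2$. Their ratio is unbounded. However, for large $n$ we have $\pi/(n+1)<\alpha<\pi/n$, so the discrepancy is smaller than the effect of moving the boundary by one unit. We show that a bounded displacement of the boundary accounts for the discrepancy in every domain and every dimension.

**Context.** Explicit formulas for discrete harmonic functions were found by Raschel [16] for small steps in the quadrant, and by Trotignon [18] for symmetric small steps in the three-quarter plane. For general walks, one compares with Brownian motion instead. Denisov and Wachtel [6, 7, 8] construct a discrete harmonic function equivalent to the continuous one in cones satisfying convexity or smoothness assumptions. Varopoulos [21, 22] obtains heat kernel estimates and a central limit theorem in Lipschitz domains. Mustapha and Sifi [15] prove existence and uniqueness of the positive harmonic function above a Lipschitz graph.

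Less is known without regularity of the boundary; see [11] for early work comparing the two Dirichlet problems. For the simple walk in simply connected planar domains, the Green functions agree up to an additive error which is a negative power of the inradius [12, 4, 3]. Such estimates give no information when the Green functions are small. For rare events in these domains, Chelkak [5] shows that the *logarithms* of the two harmonic measures are comparable. We compare the quantities themselves, with no assumption on the domain.

Let $S$ be a random walk on a lattice $\Lambda\subset\mathbb R^d$, $d\ge2$, with transition probabilities $p(z)$. We assume:

- **(H1)** the set of steps $\{z:p(z)>0\}$ is finite;
- **(H2)** the steps generate the group $\Lambda$;
- **(H3)** the drift $\sum_z p(z)z$ is zero.

No symmetry is required. After a linear change of variables, $\Lambda$ has covolume one and the covariance matrix is $\sigma^2I$.

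For an open set $D$, let $G_D(x,y)$ be $\sigma^2/2$ times the expected number of visits to $y$ before leaving $D$, for the walk started at $x$. Let $g_D$ be the Dirichlet Green function of $-\Delta$, and let $W$ be Brownian motion. We write $\delta(\xi)=\operatorname{dist}(\xi,D^c)$ and
$$
D_M=\{\xi:\delta(\xi)>M\},\qquad D^M=\{\xi:\operatorname{dist}(\xi,D)<M\}.
$$

**Method.** We use the continuous Green functions $u$ and $v$, with poles at $y$ and $x$, as trial functions for the walk. The generator of the walk differs from $\Delta$ by a term of third order. Bounding this term by $u/\delta^3$ loses a logarithm even near a flat boundary. The main step is to show that, after multiplication by $v$, it is bounded by divergences of local vector fields. It is therefore small compared with the Dirichlet form of weight $uv$, whatever the geometry.

This step uses the refined Kato inequality of Stein and Weiss [17]. The upper bound then follows by a ground state transform in the manner of Agmon [1]; see [9] for the use of two positive solutions. The lower bound tests the logarithm of the discrete Green function against a Brownian occupation measure, in the spirit of Donsker and Varadhan [10]. The idea of absorbing a discretization error by enlarging the domain appears in Weinberger's eigenvalue bounds [23].

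**Main results.** Unless stated otherwise, constants depend only on the walk.

**Theorem 1.** *There are constants $M$ and $C$ with the following property. Let $D\subset\mathbb R^d$ be any open set, let $x,y\in\Lambda\cap D$, and suppose that $r=\min\{|x-y|,\delta(x),\delta(y)\}>C$. Then*
$$
\Big(1-\frac Cr\Big)\,g_{D_M}(x,y)\ \le\ G_D(x,y)\ \le\ \Big(1+\frac Cr\Big)\,g_{D^M}(x,y).
$$

In particular, $G_D\sim g_D$ along any sequence of domains and poles for which $r\to\infty$ and $g_{D_M}\sim g_{D^M}$. The last condition concerns Brownian motion alone.

**Theorem 2.** *There are constants $M'$ and $C$ such that, for every open set $D$, every closed set $A$ and every $x\in\Lambda\cap D$,*
$$
\mathbb P_x(S\text{ hits }A\text{ before leaving }D)\le C\,\mathbb P_x(W\text{ hits }A^{M'}\text{ before leaving }D^{M'}).
$$
*The same inequality holds with $S$ and $W$ exchanged.*

A *discrete harmonic function of $D$* is a function $V$ on $\Lambda$ which vanishes outside $D$ and satisfies $V(i)=\sum_zp(z)V(i+z)$ for $i\in\Lambda\cap D$.

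**Theorem 3.** *(i) Let $D$ be any open set. Let $u_-\ge0$ be subharmonic on $\mathbb R^d$ and zero outside $D_{M'}$. Let $u_+\ge u_-$ be positive and harmonic on $D^{M'}$. Then $D$ has a discrete harmonic function $V$ with $C^{-1}u_-\le V\le Cu_+$ on $\Lambda\cap D$.*

*(ii) Let $D$ be the region above the graph of a Lipschitz function, and let $u$ be a positive harmonic function in $D$ vanishing on $\partial D$. Then $D$ has a nonnegative discrete harmonic function $V$ such that*
$$
\Big|\frac{V(x)}{u(x)}-1\Big|\le\frac C{\delta(x)}\qquad\text{when }\delta(x)>C.
$$
*Moreover $|G_D(x,y)/g_D(x,y)-1|\le C/r$ when $r>C$. In this part $C$ also depends on the Lipschitz constant.*

**Remark 4.** The strip shows that the change of domain is necessary. The upper bound fails without (H1), as one sees by taking for $D$ two distant balls. The order $1/r$ in Theorem 1 is attained for $D=\mathbb R^d$, $d\ge3$, when the third moments do not all vanish [20]. The order $1/\delta(x)$ in Theorem 3 is attained by the simple walk in $\{\xi_d>1/2\}$. We do not treat survival up to a fixed time, and the upper bounds do not see obstacles thinner than $M$.

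**Structure of the paper.** Section 2 introduces the generator and an interpolation between $\Lambda$ and $\mathbb R^d$. Section 3 contains the estimate of the discretization error. Theorem 1 is proved in Section 4. Section 5 deduces Theorems 2 and 3 and ends with planar examples.

## 2 Generator and interpolation

### 2.1 Generator of the random walk

Put $\mu=2p/\sigma^2$, so that $\sum\mu(z)z=0$ and $\sum\mu(z)z\otimes z=2I$. For a step $z$, write $\nabla_zu=u(\cdot+z)-u$ and $\partial_z=z\cdot\nabla$. The generator
$$
L=\sum_z\mu(z)\nabla_z
$$
acts on functions on $\Lambda$ or on $\mathbb R^d$, and $-LG_D(\cdot,y)=\mathbf 1_{\{y\}}$ on $\Lambda\cap D$. Its adjoint $L^*$ is the generator of the reversed walk.

By (H1)–(H3) the walk is irreducible. Any two sites are therefore joined by a path of the walk which stays within a bounded distance of the segment between them. We fix a constant $R$, large compared with this distance, with the steps, and with the support of the kernel $\kappa$ below. We set
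$$
\phi^\sharp(\xi)=\sup_{B(\xi,R)}|\phi| .
$$
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the walk. In Sections 2–4 they do not depend on $M$.

Let $T=\frac16\sum\mu(z)z^{\otimes3}$ and $T(\partial)=\frac16\sum\mu(z)\partial_z^3$. Taylor's formula gives, for smooth $u$,
$$
(L-\Delta)u=\operatorname{div}P=T(\partial)u+\sum_z\mu(z)\partial_z^2P_z, \tag{1}
$$
where
$$
P=\frac12\sum_z\mu(z)z\int_0^1(1-t)^2\partial_z^2u(\cdot+tz)\,dt,\qquad P_z=\frac16\int_0^1(1-t)^3\partial_z^2u(\cdot+tz)\,dt .
$$
We have $|P|+|P_z|+|\partial_zP_z|\lesssim(\nabla^2u)^\sharp$. For the last term, integrate by parts in $t$.

We use the Harnack inequality and the difference estimate for centered walks. The bound on second differences follows by applying the difference estimate twice.

**Lemma 5** ([13], see also [2]). *Let $t$ be large, and let $U\ge0$ satisfy $LU=0$ on $\Lambda\cap B(i,t)$, where $i\in\Lambda$. Then on $\Lambda\cap B(i,2t/3)$ we have $U\lesssim U(i)$, $|\nabla_zU|\lesssim U(i)/t$ and $|\nabla_z\nabla_{z'}U|\lesssim U(i)/t^2$.*

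### 2.2 Interpolation

Let $\kappa$ be the multilinear hat function of a basis of $\Lambda$, convolved with an even mollifier. It is smooth, even, nonnegative and compactly supported, and
$$
\int\kappa=1,\qquad\sum_{i\in\Lambda}\kappa(\xi-i)=1,\qquad\sum_{i\in\Lambda}\kappa(\xi-i)\,i=\xi .
$$
For $h$ on $\Lambda$, put $\hat h(\xi)=\sum_i\kappa(\xi-i)h(i)$. For $u$ on $\mathbb R^d$, let $\bar u$ be the restriction of $\kappa*u$ to $\Lambda$. Both operations commute with $\nabla_z$, and $\sum_\Lambda h\bar u=\int\hat hu$. Since they preserve affine functions, they have the following properties.

- **(I1)** For $n=1,2$, the quantity $|\nabla^n\hat h(\xi)|$ is at most a constant times the largest difference of order $n$ of $h$ in $B(\xi,R)$.
- **(I2)** For smooth $u$, the functions $\hat u-u$ and $\hat{\bar u}-u$, and their gradients, are $O((\nabla^2u)^\sharp)$.

### 2.3 Smoothing the poles

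Fix a smooth radial probability density $f$ supported in $B(0,1/4)$. Put $f_{x,t}=t^{-d}f((\cdot-x)/t)$ and $f_x=f_{x,r}$.

**Lemma 6.** *Let $r$ be large. Let $x,y\in\Lambda$ be such that the balls $B(x,r)$ and $B(y,r)$ are disjoint and contained in a bounded open set $D$. Then*
$$
\iint f_x\,g_D\,f_y=g_D(x,y),\qquad\sum_{i,j}\bar f_x(i)G_D(i,j)\bar f_y(j)=(1+O(1/r))\,G_D(x,y).
$$

*Proof.* The first identity is the mean value property. For the second, it suffices to show that $\sum\bar f_xU=(1+O(1/r))U(x)$ when $U\ge0$ and $LU=0$ in $B(x,r/2)$, and to apply this in each variable.

By Lemma 5, subtracting from $U$ an affine function equal to $U(x)$ at $x$ leaves a function $U_1$ with $LU_1=0$ and $|U_1(i)|\lesssim U(x)(1+|i-x|^2)/r^2$ in $B(x,r/3)$. The affine part contributes exactly $U(x)$.

Since $f$ is radial, $f_{x,t}-f_{x,t/2}=\Delta\psi_t$, where $\psi_t=t^{2-d}\psi((\cdot-x)/t)$ and $\psi$ is smooth and supported in $B(0,1/4)$. For $1\le t\le r$ we have $|(\Delta-L^*)\psi_t|\lesssim t^{-d-1}$, so
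$$
\sum(\bar f_{x,t}-\bar f_{x,t/2})U_1=\sum\overline{(\Delta-L^*)\psi_t}\;U_1=O(t/r^2)\,U(x).
$$
Sum over $t=r,r/2,\dots$, down to a scale of order one. At that scale $\sum\bar f_{x,t}U_1=O(r^{-2})U(x)$. ∎

## 3 The discretization error

In this section $0<\varepsilon\le1$, and $u,v$ are smooth positive functions on an open set $\mathcal O$ with
$$
|\nabla^nu|\le\varepsilon^nu,\qquad|\nabla^nv|\le\varepsilon^nv\qquad(n=1,2,3). \tag{2}
$$
We use the notation
$$
\rho=uv,\quad a=\frac{\nabla u}u,\quad b=\frac{\nabla v}v,\quad w=a-b,\quad H=\frac{\nabla^2u}u,\quad H'=\frac{\nabla^2v}v,
$$
$$
Q=|a|+|b|+|H|^{1/2}+|H'|^{1/2},\qquad s=\frac{|\nabla\Delta u|}u+\frac{|\nabla\Delta v|}v+Q\Big(\frac{|\Delta u|}u+\frac{|\Delta v|}v\Big).
$$
Thus $Q\lesssim\varepsilon$, and $s$ vanishes where $u$ and $v$ are harmonic. Let $F$ be smooth, with compact support at distance more than $3R$ from $\mathcal O^c$, and put
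$$
N=\varepsilon\int\rho|\nabla F|^2+\int\rho F^2s^{\sharp\sharp}. \tag{3}
$$
By (2), near the support of $F$ the functions $u$ and $v$ change by bounded factors over distances of order $R$. We use this without further mention.

**Proposition 7.** *We have $\big|\int F^2v\,(L-\Delta)u\big|\lesssim N$.*

The proof rests on two lemmas.

**Lemma 8.** *We have $\int\rho F^2(Q^\sharp)^4\lesssim\varepsilon N$.*

**Lemma 9.** *We have $\big|\int F^2v\,T(\partial)u\big|\lesssim N$.*

*Proof of Lemma 8.* We have $H=\nabla a+a\otimes a$, hence $|a|^2=\operatorname{tr}H-\operatorname{div}a$. Also $(\operatorname{tr}H)^2\lesssim\varepsilon s$. With the same relations for $v$, this gives
$$
Q^4\lesssim|\nabla a|^2+|\nabla b|^2+\varepsilon s .
$$
The identity $\Delta(u|a|^2)=2u|\nabla a|^2+2a\cdot\nabla\Delta u-|a|^2\Delta u$ can be written as
$$
2\rho|\nabla a|^2=\operatorname{div}\big[\rho(\nabla|a|^2+|a|^2w)\big]+|a|^2(u\Delta v+v\Delta u)-2v\,a\cdot\nabla\Delta u .
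$$
The field in brackets is $O(\varepsilon\rho Q^2)$, and the last two terms are $O(\varepsilon\rho s)$. We integrate against $F^2$ and do the same for $b$. For $Y=\int\rho F^2Q^4$ we obtain
$$
Y\lesssim\varepsilon\Big(Y\int\rho|\nabla F|^2\Big)^{1/2}+\varepsilon\int\rho F^2s ,
$$
so that $Y\lesssim\varepsilon N$.

To pass to $Q^\sharp$, apply the interior gradient estimate for Poisson's equation to each first derivative of $u$, minus its mean. With the Poincaré inequality, this gives
$$
(\nabla^2u)^\sharp(\xi)\lesssim\|\nabla^2u\|_{L^2(B(\xi,2R))}+(\nabla\Delta u)^{\sharp\sharp}(\xi).
$$
Moreover $(\nabla u)^\sharp\le|\nabla u|+R(\nabla^2u)^\sharp$, and both bounds hold for $v$. Hence
$$
(Q^\sharp)^4(\xi)\lesssim Q^4(\xi)+\int_{|\zeta|<2R}Q^4(\xi+\zeta)\,d\zeta+\varepsilon s^{\sharp\sharp}(\xi).
$$
Finally, $F(\xi)^2\le2F(\xi+\zeta)^2+2(F(\xi+\zeta)-F(\xi))^2$ gives, for $|\zeta|<2R$,
$$
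\int\rho F^2Q^4(\cdot+\zeta)\lesssim Y+\varepsilon^4\int\rho|\nabla F|^2\lesssim\varepsilon N .\qquad∎
$$

*Proof of Lemma 9.* Call a function *negligible* if it has the form $\operatorname{div}\Psi+O(\rho s)$, with $\Psi$ locally Lipschitz and $|\Psi|\lesssim\rho Q^2$. By Lemma 8 and the Cauchy–Schwarz inequality, its integral against $F^2$ is $O(N)$. Set
$$
Z=\int\rho F^2|w|(|H|+|H'|).
$$

*Step 1: reduction to $Z$.* With summation over repeated indices, write $T(\nabla v,\nabla^2u)=T_{jkl}\,\partial_jv\,\partial_k\partial_lu$. The function $vT(\partial)u+T(\nabla v,\nabla^2u)$ is negligible. For $\zeta\in\mathbb R^d\setminus\{0\}$ define
$$
c_j=\tfrac12T_{jkl}\zeta_k\zeta_l,\qquad\phi=\frac{c\cdot\zeta}{|\zeta|^2},\qquad\mathsf A_{jk}=\frac{c_j\zeta_k-\zeta_jc_k}{|\zeta|^2}+\phi\,I_{jk},
$$
and extend these functions by zero at the origin. The matrix $\mathsf A$ is homogeneous of degree one and Lipschitz. Its symmetric part is $\phi I$, and $\mathsf A\zeta=c$. Differentiating the last relation gives
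$$
(\partial_l\mathsf A_{jk})\zeta_k=T_{jkl}\zeta_k-\mathsf A_{jl}. \tag{4}
$$
The field $\Psi=\mathsf A(\nabla u)\nabla v$ is $O(\rho Q^2)$. Since $\nabla^2u=0$ almost everywhere on $\{\nabla u=0\}$, we have almost everywhere
$$
\operatorname{div}\Psi=\phi(\nabla u)\Delta v+(\partial_l\mathsf A_{jk})(\nabla u)\,\partial_j\partial_lu\,\partial_kv .
$$
Substitute $\nabla v=(v/u)\nabla u-vw$ and use (4). This yields
$$
\begin{aligned}
\operatorname{div}\Psi&=\phi(\nabla u)\Big(\Delta v-\frac vu\Delta u\Big)+\frac vu\,T(\nabla u,\nabla^2u)+O(\rho|w||H|)\\
&=T(\nabla v,\nabla^2u)+O(\rho s)+O(\rho|w||H|).
\end{aligned}
$$
Therefore $|\int F^2vT(\partial)u|\lesssim N+Z$.

*Step 2: the Kato inequality.* Where $a\ne0$, put $e=a/|a|$ and $H_\perp=(|H|^2-|He|^2)^{1/2}$, with $|H|$ the Hilbert–Schmidt norm. In an orthonormal basis starting with $e$, every entry of $H$ other than $H_{11}$ is bounded by $H_\perp$. Hence
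$$
|H|\lesssim H_\perp+|\operatorname{tr}H|. \tag{5}
$$
For $t>0$ let $\lambda_t=(|\nabla u|^2+t^2)^{1/2}$. With the convention $H_\perp=0$ where $a=0$, differentiation gives $\Delta\lambda_t\ge u^2H_\perp^2/\lambda_t-|\nabla\Delta u|$. On the other hand,
$$
v\Delta\lambda_t=\operatorname{div}(v\nabla\lambda_t-\lambda_t\nabla v)+\lambda_t\Delta v .
$$
Here the field is $O(\rho Q^2+t|\nabla v|)$, and the last term is $O(\rho s+t|\Delta v|)$. Integrate against $F^2$ and let $t\to0$. Together with the same argument for $v$, we get
$$
\int\rho F^2\Big(\frac{H_\perp^2}{|a|}+\frac{H_\perp'^2}{|b|}\Big)\lesssim N .
$$
Put $X=\int\rho F^2(|a|+|b|)|w|^2$. By (5) and the Cauchy–Schwarz inequality,
$$
Z\lesssim(XN)^{1/2}+N. \tag{6}
$$

*Step 3: a bound on $X$.* Since $\operatorname{div}(\rho w)=v\Delta u-u\Delta v$, the function
$$
\rho\,w\cdot\nabla(|b|-|a|)=\operatorname{div}\big[(|b|-|a|)\rho w\big]+O(\rho s)
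$$
is negligible. Now $\nabla|a|=-|a|a+O(|H|)$, and similarly for $b$. Moreover
$$
(a-b)\cdot(|a|a-|b|b)=(|a|+|b|)\big(|a|^2-|a||b|+|b|^2-a\cdot b\big)\ge\tfrac12(|a|+|b|)|w|^2 .
$$
It follows that $X\lesssim N+Z$. With (6), this gives $X\lesssim N$ and then $Z\lesssim N$. ∎

*Proof of Proposition 7.* By (1) and Lemma 9, it remains to bound
$$
\int F^2v\,\partial_z^2P_z=-\int\partial_z(F^2)\,v\,\partial_zP_z+\int\partial_z(F^2\partial_zv)\,P_z .
$$
Its absolute value is at most a constant times $\int\rho|F||\nabla F|(Q^\sharp)^2+\int\rho F^2(Q^\sharp)^4$. This is $O(N)$ by Lemma 8. ∎

## 4 Comparison of the Green functions

**Proposition 10.** *The following holds if $M$ is large enough. Let $D$ be bounded and open, let $r\ge M$, and let $x,y\in\Lambda$ be such that $B(x,r)$ and $B(y,r)$ are disjoint and contained in $D_{9M}$. Then*
$$
G_{D_M}(x,y)\le(1+C/r)\,g_D(x,y),\qquad G_D(x,y)\ge(1-C/r)\,g_{D_{9M}}(x,y).
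$$

*Proof of Theorem 1.* Exhausting $D$ by the sets $D\cap B(0,n)$, we may assume that it is bounded. Apply Proposition 10 with $r/2$ in place of $r$. Use the second inequality for $D$, and the first one for $D^M$, noting that $D\subset(D^M)_M$. This gives the theorem with the constant $9M$. ∎

In both halves of the proof of Proposition 10, we use positive functions $u,v$ such that
$$
-\Delta u=f_y,\quad-\Delta v=f_x\quad\text{on }B(x,r)\cup B(y,r),\qquad m:=\int uf_x=\int vf_y .
$$
Put $B_x=B(x,r/2)$ and $B_y=B(y,r/2)$. The function $u$ is harmonic in $B(x,r)$. In $B(y,r)$, it is the sum of the Green potential of $f_y$ for that ball and a nonnegative harmonic function. The same holds for $v$ with $x$ and $y$ exchanged.

Scaling and Harnack's inequality therefore give $u\asymp m$ on $B_x$ and $v\asymp m$ on $B_y$. On $B_x\cup B_y$ they give (2) with $\varepsilon=C/r$, and
$$
\rho\gtrsim m\,r^{2-d},\qquad\rho s\lesssim m\,r^{-d-1}. \tag{7}
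$$

### 4.1 The upper bound

We may assume that $D$ is connected, since the walk in $D_M$ cannot pass between components of $D$. Let $u$ and $v$ be the Green potentials of $f_y$ and $f_x$ in $D$. Then $m=g_D(x,y)$, and (2) holds on $\mathcal O=D_{M/2}$ with $\varepsilon=C/M$.

Let $U=\sum_jG_{D_M}(\cdot,j)\bar f_y(j)$. Put $\Phi=U/\bar u$ on $\Lambda\cap D_M$ and $\Phi=0$ elsewhere, and set
$$
\mathcal E=\sum_{i,z}\mu(z)\,\bar v(i)\,\bar u(i+z)\,(\nabla_z\Phi(i))^2 .
$$
Multiply the equation $-L(\bar u\Phi)=\bar f_y$ by $2\bar v\Phi$ and sum over $\Lambda\cap D_M$. Using $2\Phi(i)\Phi(i+z)=\Phi(i)^2+\Phi(i+z)^2-(\nabla_z\Phi(i))^2$, we find
$$
2\sum\Phi\,\bar v\bar f_y=\mathcal E-\sum\Phi^2(\bar vL\bar u+\bar uL^*\bar v). \tag{8}
$$

We apply Section 3 with $F=\hat\Phi$. Let $\Gamma(\xi)$ be the largest value of $|\nabla_z\Phi(i)|$ over steps $z$ and sites $i\in B(\xi,R)$. Then $|\nabla F|\lesssim\Gamma$ and $\int\rho\Gamma^2\lesssim\mathcal E$. We claim that the function $\omega=\widehat{\Phi^2\bar v}-F^2v$ satisfies
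$$
|\nabla\omega|\lesssim v\big((F+\Gamma)\Gamma+F^2(Q^\sharp)^2\big).
$$
To check this at a point $\xi$, let $F_0=F(\xi)$ and write
$$
\omega=\widehat{(\Phi^2-F_0^2)\bar v}+(F_0^2-F^2)v+F_0^2(\hat{\bar v}-v).
$$
At $\xi$, the first two terms have gradient $O(v(F+\Gamma)\Gamma)$. The third is controlled by (I2).

By the first formula in (1) and Lemma 8,
$$
\Big|\int\omega\,(L-\Delta)u\Big|\lesssim(\varepsilon N\mathcal E)^{1/2}+\varepsilon^2\mathcal E+\varepsilon N\lesssim\varepsilon\mathcal E+N .
$$
Proposition 7 and the equation $\Delta u=-f_y$ now give
$$
\sum\Phi^2\bar vL\bar u=\int\widehat{\Phi^2\bar v}\;Lu=-\sum\Phi^2\bar v\bar f_y+O(\varepsilon\mathcal E+N).
$$
The same argument applies to $v$ and $L^*$. With $\alpha=\sum\Phi^2\bar u\bar f_x$ and $\beta=\sum(\Phi-1)^2\bar v\bar f_y$, equation (8) becomes
$$
\alpha+\beta+\mathcal E=\sum\bar v\bar f_y+O(\varepsilon\mathcal E+N). \tag{9}
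$$

It remains to estimate $N$. By (7), $N\lesssim\varepsilon\mathcal E+mr^{-d-1}\int_{B_x\cup B_y}F^2$. The Poincaré inequality, the bound $F^2\le\widehat{\Phi^2}$ and (7) give
$$
mr^{-d}\int_{B_x}F^2\lesssim m\int F^2f_x+mr^{2-d}\int_{B_x}|\nabla F|^2\lesssim\alpha+\mathcal E .
$$
On $B_y$ the corresponding bound is $\beta+m+\mathcal E$. Hence $N\lesssim\mathcal E/M+(\alpha+\beta+m)/r$.

Both $\sum\bar v\bar f_y$ and $\sum\bar u\bar f_x$ equal $(1+O(1/r))m$. For large $M$, equation (9) thus yields $\alpha\le(1+C/r)m$. By the Cauchy–Schwarz inequality,
$$
\sum\bar f_xU\le\Big(\alpha\sum\bar u\bar f_x\Big)^{1/2}\le(1+C/r)\,m .
$$
Lemma 6 gives the first inequality of Proposition 10. ∎

### 4.2 The lower bound

We may assume that $x$ and $y$ lie in the same component of $D_{9M}$. Choose a smoothly bounded open set between $D_{2M}$ and $D_M$, and let $\Omega$ be its component containing $x$ and $y$. All integrals below are over $\Omega$.

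*Step 1: the discrete problem.* Let $U=\sum_jG_D(\cdot,j)\bar f_y(j)$. By irreducibility, $U>0$ at all sites within distance $M/2$ of $\Omega$. At these sites put $\ell=\log U$, and let $\varphi=\hat\ell$, which is smooth on $\overline\Omega$. Since $LU\le0$ and the walk is irreducible, $|\nabla_z\ell|\lesssim1$ near $\Omega$.

On $\Omega\cap\{\delta\le8M\}$, Lemma 5 and (I1) give
$$
|\nabla\varphi|^2+|\Delta\varphi|\le C_1M^{-2}. \tag{10}
$$

*Step 2: the continuous problem.* We add killing near the boundary. Let $q\ge0$ be smooth, with $q=2C_1M^{-2}$ on $\{\delta\le5M\}$, $q=0$ on $\{\delta\ge6M\}$, and $|\nabla^nq|\lesssim M^{-2-n}$ for $0\le n\le3$. Define $u$ and $v$ by
$$
-\Delta u+qu=f_y,\qquad-\Delta v+qv=f_x\quad\text{in }\Omega,\qquad u=v=0\quad\text{on }\partial\Omega .
$$
By the maximum principle and Lemma 6, $m\ge g_{D_{9M}}(x,y)$. By Harnack's inequality and interior estimates, (2) holds on $\mathcal O=\Omega\cap\{\delta>5M/2\}$ with $\varepsilon=C/M$.

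Put $\mathcal K=\int\rho q$, and let $\mathcal L$ be the layer $\mathcal O\cap\{\delta<7M\}$. We claim that
$$
\int_{\mathcal L}\rho\lesssim M^2\mathcal K. \tag{11}
$$
This is clear for the part where $\delta\le5M$. From any other point $\xi\in\mathcal L$, move towards a nearest point of $D^c$ until $\delta=4M$. Along this segment, and on the ball of radius $M$ about its endpoint, $|\nabla\log\rho|\lesssim1/M$. Hence $\rho(\xi)\lesssim M^{2-d}\int_{B(\xi,4M)}\rho q$, and integration in $\xi$ proves (11).

Let $\chi:\Omega\to[0,1]$ be smooth, equal to $0$ for $\delta\le3M$ and to $1$ for $\delta\ge4M$, with $|\nabla^n\chi|\lesssim M^{-n}$ for $n\le2$. We apply Section 3 with $F=\chi$. On $\mathcal L$ we have $s\lesssim M^{-3}$, so (7) and (11) give
$$
N\lesssim\mathcal K/M+m/r. \tag{12}
$$

*Step 3: Green's identity.* Put $\eta=\varphi-\log u$, and introduce the probability measures $\pi_x=uf_x\,d\xi/m$ and $\pi_y=vf_y\,d\xi/m$. We have
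$$
\rho(\Delta\eta+2a\cdot\nabla\eta)=\operatorname{div}(\rho\nabla\eta+\eta\rho w)+\eta(vf_y-uf_x).
$$
By Hopf's lemma, $u$ and $v$ are comparable to the distance to $\partial\Omega$ near $\partial\Omega$. The left side is therefore bounded, and the field under the divergence tends to zero at the boundary. Thus
$$
m\big(\pi_y(\eta)-\pi_x(\eta)\big)=\int\rho\,(\Delta\eta+2a\cdot\nabla\eta)=I_0+I_1, \tag{13}
$$
where $I_0$ and $I_1$ are obtained by inserting the factors $1-\chi^2$ and $\chi^2$.

Where $\chi\neq1$, the bound (10) gives
$$
\Delta\eta+2a\cdot\nabla\eta=\Delta\varphi+|\nabla\varphi|^2-|\nabla\eta|^2-q\le-q/2 .
$$
Consequently
$$
I_0\le-\frac12\int(1-\chi^2)\rho q. \tag{14}
$$

*Step 4: the interior term.* Put $\gamma=\chi^2v$. Integration by parts gives $I_1=\int\nabla\eta\cdot(\gamma\nabla u-u\nabla\gamma)$. We compare $I_1$ with
$$
I_1'=\sum_z\mu(z)\int\gamma\,u(\cdot+z)\,\nabla_z\eta=\sum_z\mu(z)\int\partial_z\eta(\xi)\int_0^1\gamma(\xi-tz)\,u(\xi+(1-t)z)\,dt\,d\xi .
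$$
The inner integral equals $\gamma u+\frac12(\gamma\partial_zu-u\partial_z\gamma)$ plus a remainder of second order. By the moment conditions on $\mu$, the main terms sum to $I_1$.

Where $\delta\le5M$, the remainder is supported in $\mathcal L$ and is $O(\rho M^{-2})$, while $|\nabla\eta|\lesssim1/M$. By (11), this region contributes $O(\mathcal K/M)$. Where $\delta>5M$, the remainder is $O(\rho(Q^\sharp)^2)$. By Lemma 8,
$$
|I_1-I_1'|\lesssim\frac{\mathcal K}M+\Big(\varepsilon N\int_{\delta>5M}\rho|\nabla\eta|^2\Big)^{1/2}.
$$
At the sites near the support of $\chi$, put $h=\ell-\log u$ and $\Theta=\sum_z\mu(z)(\nabla_zh)^2$. Let $\mathcal E=\int\chi^2\rho\,\hat\Theta$. We have $\eta=\hat h+(\widehat{\log u}-\log u)$ and $|\nabla^2\log u|\lesssim Q^2$. So (I1), (I2) and Lemma 8 give $\int_{\delta>5M}\rho|\nabla\eta|^2\lesssim\mathcal E+\varepsilon N$. Hence
$$
|I_1-I_1'|\lesssim\mathcal K/M+(\varepsilon N\mathcal E)^{1/2}+\varepsilon N. \tag{15}
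$$

We now use the discrete equation, in the form
$$
\sum_z\mu(z)\big(e^{\nabla_z\ell(i)}-1\big)=-\bar f_y(i)/U(i).
$$
Let $\xi$ be in the support of $\chi$, and let $\kappa(\xi-i)>0$. Write $e^{\nabla_z\ell(i)}=e^t\,u(\xi+z)/u(\xi)$. The number $t$ is bounded, so $e^t\ge1+t+ct^2$. It equals $\nabla_zh(i)+O(Q^\sharp(\xi)^2)$, and its average with the weights $\kappa(\xi-i)$ is exactly $\nabla_z\eta(\xi)$. Averaging the equation with these weights gives, for a new constant $c>0$,
$$
-\widehat{(\bar f_y/U)}\ \ge\ \frac{Lu}u+\sum_z\mu(z)\frac{u(\cdot+z)}u\,\nabla_z\eta+c\,\hat\Theta-C(Q^\sharp)^4 .
$$
Multiply by $\chi^2\rho$ and integrate. Proposition 7 gives $\int\chi^2vLu=\int\chi^2\rho q-m+O(N)$, so
$$
I_1'\le m-\int\rho\,\widehat{(\bar f_y/U)}-\int\chi^2\rho q-c\,\mathcal E+CN. \tag{16}
$$

*Step 5: conclusion.* Combine (12)–(16). The term $-c\,\mathcal E$ absorbs the square root in (15), at a cost $O(\varepsilon N)$. For large $M$, the terms containing $q$ absorb $C\mathcal K/M$. We obtain
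$$
\pi_y(\eta)-\pi_x(\eta)\le1-\frac1m\int\rho\,\widehat{(\bar f_y/U)}+\frac Cr .
$$
Since $|\nabla\log\rho|\lesssim1/r$ on $B_y$, two applications of Jensen's inequality give
$$
\int\rho\,\widehat{(\bar f_y/U)}=\int f_y\,\widehat{(\bar\rho/U)}\ge\Big(1-\frac Cr\Big)\int f_y\rho\,e^{-\varphi}\ge\Big(1-\frac Cr\Big)\,m\,e^{-\pi_y(\eta)} .
$$
For $k>0$, the minimum of $t-1+ke^{-t}$ over $t\in\mathbb R$ is $\log k$. It follows that $\pi_x(\eta)\ge-C/r$. By Jensen's inequality again,
$$
\sum\bar f_xU=\int f_x\hat U\ge\int f_xe^\varphi\ge m\,e^{\pi_x(\eta)}\ge(1-C/r)\,g_{D_{9M}}(x,y).
$$
Lemma 6 gives the second inequality of Proposition 10. ∎

## 5 Hitting probabilities and harmonic functions

From now on $M$ and $C$ are the constants of Theorem 1. Fix $M_1$ large compared with $M$, $C$ and $R$, and put $M'=7M_1$.

### 5.1 Hitting probabilities

*Proof of Theorem 2.* Let $X$ be one of the processes $S,W$, and let $X'$ be the other. Write $\mathcal T^X_D(x,E)$ for the expected time that $X$ spends in $E$ before leaving $D$. By Theorem 1 and the two Harnack inequalities,
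$$
\mathcal T^X_D(x,B(y,2R))\lesssim\mathcal T^{X'}_{D^M}(x,B(y,2R)) \tag{17}
$$
for any open set $D$ and any sites $x,y$ at distance at least $M_1$ from each other and from $D^c$.

We may assume that $A\ne\emptyset$ and $\operatorname{dist}(x,A)\ge M'$. Put
$$
D'=D^{2M_1}\setminus\overline{A^{3M_1}},\qquad\mathcal Y=\{y\in\Lambda\cap D^R:|\operatorname{dist}(y,A)-5M_1|\le2R\},\qquad E=\mathcal Y^{2R}.
$$
If $X$ hits $A$ before leaving $D$, then it comes within distance $R$ of $\mathcal Y$ before leaving $D'$. It then spends an expected time $\gtrsim1$ in $E$. Summing (17) for $D'$ over $y\in\mathcal Y$, we get
$$
\mathbb P_x(X\text{ hits }A\text{ before leaving }D)\lesssim\mathcal T^X_{D'}(x,E)\lesssim\mathcal T^{X'}_{(D')^M}(x,E).
$$
The set $E$ is contained in $A^{6M_1}$, while $(D')^M$ does not meet $A^{M_1}$. From any point of $\overline E$, the process $X'$ therefore leaves $(D')^M$ within a bounded time, with probability bounded below. So its expected time in $E$ is bounded, uniformly in the starting point.

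By the strong Markov property, $\mathcal T^{X'}_{(D')^M}(x,E)$ is at most a constant times the probability that $X'$ hits $E$ before leaving $(D')^M$. Since $E\subset A^{M'}$ and $(D')^M\subset D^{M'}$, the theorem follows. ∎

### 5.2 Harmonic functions

*Proof of Theorem 3(i).* Let $D(n)=D\cap B(0,n)$, and define
$$
\mathcal Y_n=\{y\in\Lambda\cap D_{6M_1}:n-4M_1\le|y|\le n-2M_1\},\qquad V_n=\sum_{y\in\mathcal Y_n}G_{D(n)}(\cdot,y)\,u_+(y).
$$
The function $V_n$ vanishes outside $D$, and $LV_n=0$ on $\Lambda\cap D\cap B(0,n-4M_1)$. Fix $x\in\Lambda\cap D$ and let $n$ be large. It suffices to show that $u_-(x)\lesssim V_n(x)\lesssim u_+(x)$, since a subsequence of $V_n$ then converges pointwise to the required function.

For the upper bound, apply Theorem 1 to $D(n)^{M_1}$. With $D'=D(n)^{2M_1}$ and $E=\mathcal Y_n^R$, Harnack's inequality gives
$$
\frac{V_n(x)}{u_+(x)}\lesssim\int_Eg_{D'}(x,\xi)\frac{u_+(\xi)}{u_+(x)}\,d\xi .
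$$
The right side is half the expected time that the Doob transform of $W$ by $u_+$ spends in $E$ before leaving $D'$. For $\xi\in E$, the function $u_+$ is harmonic in $B(\xi,12M_1)$, and $B(\xi,7M_1)$ contains a unit ball disjoint from $D'$. By Harnack's inequality, the transformed process started at $\xi$ leaves $D'$ within unit time with probability bounded below. Its expected time in $E$ is therefore bounded.

For the lower bound, we may assume that $x\in D_{M'}$. Let $\tilde u$ be the convolution of $u_-$ with $f$. It is smooth and subharmonic, with $\tilde u\ge u_-$ and $\tilde u+|\nabla\tilde u|\lesssim u_+$. Let $\zeta$ be a radial cutoff with bounded derivatives, equal to $1$ on $B(0,n-3M_1)$ and to $0$ outside $B(0,n-3M_1+1)$. The function $\zeta\tilde u$ has compact support in $D(n)_M$, and $-\Delta(\zeta\tilde u)\lesssim u_+\mathbf 1_E$. By Harnack's inequality and Theorem 1,
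$$
u_-(x)\le\tilde u(x)\lesssim\int_Eg_{D(n)_M}(x,\xi)\,u_+(\xi)\,d\xi\lesssim V_n(x).\qquad∎
$$

*Proof of Theorem 3(ii).* Let $e$ be the vertical unit vector. For some constant $t$, we have $D+te\subset D_M$ and $D^M\subset D-te$. For large $r$, the gradient estimate for positive harmonic functions gives
$$
g_{D\pm te}(x,y)=g_D(x\mp te,y\mp te)=(1+O(1/r))\,g_D(x,y).
$$
Theorem 1 then yields the estimate for $G_D$.

Choose $x_0\in D$ and sites $y_n$ with $\delta(y_n)\to\infty$. Put $c_n=u(x_0)/g_D(x_0,y_n)$. By the boundary Harnack principle for Lipschitz domains, $c_ng_D(\cdot,y_n)\to u$. For each $x\in\Lambda\cap D$, the sequence $c_nG_D(x,y_n)$ is bounded, as one sees by applying the estimate just proved to a fixed downward translate of $D$. Any subsequential limit $V$ has the stated properties. ∎

### 5.3 Examples in the plane

*The three-quarter plane.* Consider any walk on $\mathbb Z^2$ satisfying (H1)–(H3), killed on the closed negative quadrant. Define $\theta\in(0,\pi)$ so that $-\cos\theta$ is the correlation coefficient of the steps. In the normalized coordinates, the domain is a wedge of opening $2\pi-\theta$. Theorem 3(ii) gives a discrete harmonic function with
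$$
V(x)=|x|^{\frac\pi{2\pi-\theta}}\sin\Big(\frac{\pi\arg x}{2\pi-\theta}\Big)\Big(1+O\big(1/\delta(x)\big)\Big),
$$
where the argument is measured from one side of the wedge. The exponent agrees with [14, 18], and the leading term with [7]. The estimate holds for non-symmetric walks and for large steps in all directions.

*Arbitrary planar sets.* Let $D\subset\mathbb R^2$ be open. Let $\vartheta(t)$ be the angular measure of $D^{M'}\cap\{|\xi|=t\}$, with $\vartheta(t)=\infty$ if this is the whole circle. Tsuji's inequality [19, Ch. III] bounds the probability that $W$, started at $x$, reaches $\{|\xi|=n\}$ within $D^{M'}$ by an absolute constant times $\exp\big(-\pi\int_{2|x|}^{n/2}dt/(t\vartheta(t))\big)$. By Theorem 2, for $x\in\Lambda\cap D$ and $n\ge\max\{3M',6|x|\}$,
$$
\mathbb P_x\big(S\text{ reaches }\{|\xi|\ge n\}\text{ before leaving }D\big)\lesssim\exp\Big(-\pi\int_{2|x|}^{n/3}\frac{dt}{t\,\vartheta(t)}\Big).
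$$
This is a discrete Ahlfors–Beurling–Carleman estimate with the sharp constant $\pi$, with no assumption on the topology of $D$. For instance, suppose that $\vartheta(t)\le3\pi/2+O(1/t)$ as $t\to\infty$. Then for fixed $x$ the probability is $O(n^{-2/3})$, the rate attained by the simple walk in the three-quarter plane.
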